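# Global solutions of the strongly stratified Boussinesq system for critical data, with or without thermal diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every initial datum in $\dot H^{1/2}(\mathbb R^3)$ generates a unique global strong solution of the viscous, stably stratified Boussinesq system if the Froude number is small enough. Thermal diffusion is not needed. The threshold and the convergence to the layerwise two-dimensional limit are uniform as the diffusivity tends to zero, and they hold when it equals zero. For data in $\dot H^{1/2+\delta}$, $0<\delta\le1/6$, we obtain the scaling-sharp rate $\varepsilon^{\delta/2}$ for all values of the viscosity and the diffusivity.

## 1. Introduction

Consider, on $\mathbb R_+\times\mathbb R^3$, with $\nu>0$ and $\nu'\ge0$,

$$
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=\tfrac1\varepsilon\rho e_3,\qquad
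\partial_t\rho+u\cdot\nabla\rho-\nu'\Delta\rho=-\tfrac1\varepsilon u_3,\qquad \operatorname{div}u=0. \tag{B}
$$

Put $U=(u,\rho)$. Initial velocities are always divergence free, and we identify a velocity field $v$ with $(v,0)$. Let $\mathbb P$ act as the Leray projector on $u$ and as the identity on $\rho$. Set

$$\mathbb P_0U=\big(\nabla_h^\perp\Delta_h^{-1}(\partial_1u_2-\partial_2u_1),0,0\big),\qquad \mathbb P_1=\mathbb P-\mathbb P_0 .$$

Replacing $U$ by $\nu^{-1}U(t/\nu,x)$ turns (B) into

$$
\partial_tU=LU-\mathbb P(u\cdot\nabla U),\qquad LU=\big(\Delta u+N\mathbb P(\rho e_3),\ \kappa\Delta\rho-Nu_3\big), \tag{1}
$$

where $\kappa=\nu'/\nu$ and $N=1/(\varepsilon\nu)$. The limit flow $\bar v$ and the linear wave $Y=(Y_u,Y_\rho)$ are defined by

$$
\partial_t\bar v=\Delta\bar v-\mathbb P_0(\bar v\cdot\nabla\bar v),\qquad \bar v(0)=\mathbb P_0U_0, \tag{2}
$$
$$
\partial_tY=LY-\mathbb P_1(\bar v\cdot\nabla\bar v),\qquad Y(0)=\mathbb P_1U_0. \tag{3}
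$$

System (2) is the two-dimensional Navier–Stokes system with the three-dimensional Laplacian.

We write $L^pL^q=L^p(\mathbb R_+;L^q(\mathbb R^3))$. The space $E^s$ consists of the continuous $\dot H^s$-valued functions with
$\|f\|_{E^s}=\|f\|_{L^\infty\dot H^s}+\|\nabla f\|_{L^2\dot H^s}<\infty$. A *strong solution* on $[0,T]$ is a distributional solution of (1) with $u\in E^{1/2}(0,T)$ and $\rho\in L^\infty(0,T;L^3)$.

### Previous results

* Scrobogna [S] treated fixed $\nu,\nu'>0$ and data $U_0\in H^{1/2}$ with $\partial_1u_{0,2}-\partial_2u_{0,1}\in L^2$. He proved global existence for small $\varepsilon$, and that $U-\bar v-Y\to0$ in $E^{1/2}$.
* Lee and Takada [LT] proved the sharp dispersive estimate. For $\nu=\nu'$ they obtained global solutions with $\mathbb P_1U_0$ large and $\mathbb P_0U_0$ small.
* The strongest results I know are those of Charve [C1, C2]. He takes fixed $\nu,\nu'>0$ and $U_0\in H^{1/2}$, with $\mathbb P_0U_0$ bounded in $H^{1/2+\delta}$.
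  * If $\nu\neq\nu'$, the part $\mathbb P_1U_0$ may have size $\varepsilon^{-\gamma}$, $\gamma<\delta/2784$, in $\dot H^{1/2}\cap\dot H^{1/2+\delta}$ and in some $L^q$-based norms with $q<2$. The rate exponent in $L^2L^\infty$ is at most $\min(\delta/3108,1/9324)$.
  * If $\nu=\nu'$ and $\delta\le1/8$, he reaches size $m_0\varepsilon^{-\delta/2}$ and, for bounded data, every rate exponent below $\delta/2$ in $L^2L^\infty$.

  He also allows an additional density profile depending only on $x_3$, which is not considered here.

All of these results need $\nu'>0$. For $\nu'=0$ and data without symmetry, the global results I know concern small data [DP], small perturbations of a stratified state [DS], or a large Prandtl number regime without background stratification [MY]. The inviscid results [W, T] hold on bounded time intervals.

### New results

**Proposition 1.** For every $U_0\in\dot H^{1/2}$, (2) has a unique solution $\bar v\in E^{1/2}$. There is an absolute constant $c_0>0$ such that $\|\bar v\|_{E^{1/2}}$ is bounded in terms of $\|\bar v(0)\|_{\dot H^{1/2}}$ and any $\lambda\ge1$ for which $\|1_{|D|\notin[1/\lambda,\lambda]}\bar v(0)\|_{\dot H^{1/2}}\le c_0$.

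Define

$$
\Lambda=\Big(\frac{N^2}{1+\kappa}\Big)^{1/4}=\big(\varepsilon^2\nu(\nu+\nu')\big)^{-1/4},\qquad
\eta=\big\|\min(1,|D|/\Lambda)^{1/6}\,U_0\big\|_{\dot H^{1/2}} .
$$

For each fixed $U_0\in\dot H^{1/2}$, we have $\eta\to0$ as $\Lambda\to\infty$.

**Theorem 2.** For every $M>0$ there are $\eta_M,C_M>0$ with the following property. Let $\kappa\in[0,\infty)$, $N>0$ and $U_0\in\dot H^{1/2}$ satisfy $\|\bar v\|_{E^{1/2}}\le M$ and $\eta\le\eta_M$. Then (1) has a unique global strong solution, and:

(a) $\|u-\bar v\|_{L^4L^6}+\|u-\bar v-Y_u\|_{L^\infty\dot H^{1/2}}\le C_M\eta$.

(b) $\rho=\rho_1+\rho_2$ with $\|\rho_1\|_{L^4L^6}+\Lambda^{1/2}\|\rho_2\|_{L^\infty L^2}\le C_M\eta$.

(c) If $\kappa>0$, then $U\in E^{1/2}$.

(d) If $\kappa\ge\kappa_0>0$, and $\eta_M,C_M$ are allowed to depend on $\kappa_0$, then
$$\|U-\bar v-Y\|_{E^{1/2}}+\|U-\bar v\|_{L^2L^\infty}\le C_M\eta .$$

**Corollary 3.** Fix $\nu>0$.

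(i) For each $U_0\in\dot H^{1/2}$ there is $c>0$ such that (B) has a unique global strong solution whenever $\nu'\ge0$ and $\varepsilon^2(\nu+\nu')\le c$. The bounds in Theorem 2 tend to zero with $\varepsilon^2(\nu+\nu')$. Both statements are uniform on compact subsets of $\dot H^{1/2}$ and on bounded subsets of $H^s$, $s>1/2$.

(ii) Let $0<\delta\le1/6$, let $\nu'\ge0$ be bounded, and let $U_{0,\varepsilon}\in\dot H^{1/2}$ with $\mathbb P_0U_{0,\varepsilon}$ bounded in $H^{1/2+\delta}$. There is $m_0>0$ such that the solution is global for small $\varepsilon$ if
$$\|\mathbb P_1U_{0,\varepsilon}\|_{\dot H^{1/2+\delta}}\le m_0\varepsilon^{-\delta/2}.$$
The bounds in Theorem 2 then hold with $\eta\le C\varepsilon^{\delta/2}\|U_{0,\varepsilon}\|_{\dot H^{1/2+\delta}}$.

The main novelty is the case of zero or vanishing diffusivity. For fixed $\nu'>0$ there are two further improvements. Part (i) removes the finite-energy and extra-regularity hypotheses of [S, C2]. Part (ii) replaces the exponents $\delta/2784$ and $\delta/3108$ by $\delta/2$.

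The exponent $\delta/2$ in the resulting estimate $\|u-\bar v\|_{L^4L^6}\le C\varepsilon^{\delta/2}\|U_0\|_{\dot H^{1/2+\delta}}$ cannot be increased. To see this, take a small smooth datum with $\mathbb P_0U_0=0$ and $u_0\ne0$, and let $U$ be its solution for $N=1$. Then $N^{1/2}U(Nt,N^{1/2}x)$ solves (1) with parameter $N$. Its datum has $\dot H^{1/2+\delta}$ norm $cN^{\delta/2}$, while the $L^4L^6$ norm of its velocity is a positive constant.

### Method

When $\kappa=0$, the semigroup $e^{tL}$ damps like the heat semigroup only on a set $G$ of frequencies. This set omits all high frequencies and a thin cusp around the vertical axis. We write $U=V+Z+W$, where:

* $V$ solves the *nonlinear* system truncated to $G$, and is controlled by dispersion;
* $Z$ is the linear evolution of the data in the cusp;
* $W$ turns out to be small in the energy space, so no derivative of its density has to be estimated.

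One term in the energy balance of $W$ has no direct time-integrable bound. We remove it by a normal-form correction of the energy.

The dispersive strategy goes back to [CDGG], and the norm $X$ below was used in [IT]. We also use Calderón's splitting as in [GIP], a Kawashima-type Lyapunov function, and Yudovich's uniqueness argument.

## 2. Standard tools

Let $\Delta_j$ be homogeneous Littlewood–Paley blocks, with spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$. Put $f_{<j}=\sum_{k\le j-4}\Delta_kf$ and $f_{>j}=f-f_{<j}$. Write $\|\cdot\|_q$ for the $L^q(\mathbb R^3)$ norm, and set

$$[f]=\||D|^{1/2}f\|_3,\qquad\|f\|_X=\|[f]\|_{L^4_t},\qquad \|f\|_{\mathcal X}=\|f\|_X+\|\nabla f\|_{L^2L^3}+\|f\|_{L^2L^\infty}.$$

We have $\|f\|_6\lesssim[f]\lesssim\|f\|_{\dot H^1}$, $\ E^s\subset L^4\dot H^{s+1/2}$ and $\dot H^{2/3}\subset L^{18/5}$. The fractional Leibniz rule and the Sobolev product law [BCD] give

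$$
\begin{gathered}
\|fg\|_{\dot H^{1/2}}\lesssim[f][g],\qquad \|fg\|_{\dot H^{2/3}}\lesssim\|f\|_{\dot H^1}\|g\|_{\dot H^{7/6}},\\
\|f\otimes f\|_{\dot H^{2/3}}\lesssim\|f\|_6\|f\|_{\dot H^{7/6}},\qquad
\|f\otimes f\|_{\dot H^{5/3}}\lesssim\|f\|_\infty\|f\|_{\dot H^{5/3}}.
\end{gathered}\tag{4}
$$

We use Gronwall's lemma in the following form. For $\phi,h\in L^4(0,T)$,

$$
\|\phi\|_{L^4(0,t)}\le\alpha+\|h\phi\|_{L^2(0,t)}\ \ \forall t\le T\quad\Longrightarrow\quad\|\phi\|_{L^4(0,T)}\le C(\|h\|_{L^4})\,\alpha. \tag{5}
$$

To prove it, cut $(0,T)$ into intervals on which $\|h\|_{L^4}\le1/2$.

The Laplace transform is bounded on $L^2(\mathbb R_+)$. In polar coordinates this gives

$$
\Big\|\int_{\mathbb R^n}e^{-t|\xi|^2}|g(\xi)|\,d\xi\Big\|_{L^2_t}\lesssim\big\||\xi|^{n/2-1}g\big\|_{L^2(\mathbb R^n)},\qquad n=2,3. \tag{6}
$$

Let $K(t)$ be Fourier multipliers with $|K(t,\xi)|\le Ce^{-ct|\xi|^2}$, and let $g=K(t)f+\int_0^tK(t-\tau)F(\tau)\,d\tau$. Then

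$$\|g\|_{E^s}\lesssim\|f\|_{\dot H^s}+\|F\|_{L^2\dot H^{s-1}}, \tag{7}$$
$$\|\Delta_jg\|_{L^1L^2}\lesssim4^{-j}\big(\|\Delta_jf\|_2+\|\Delta_jF\|_{L^1L^2}\big), \tag{8}$$
$$\|g\|_{L^2L^\infty}\lesssim\|f\|_{\dot H^{1/2}}+\|F\|_{L^{4/3}L^2}. \tag{9}$$

Estimates (7) and (8) follow from Plancherel's theorem and Young's inequality in time. For (9), use (6) for the first term. For the second, use $\|K(t)\|_{L^2\to L^\infty}\lesssim t^{-3/4}$ and the Hardy–Littlewood–Sobolev inequality.

By (4) and (7), the Fujita–Kato iteration applies to equations of the form (1) or (2) whenever the semigroup satisfies this Gaussian bound. It gives a unique local solution in $E^{1/2}$. The solution continues as long as its $X$ norm is finite, and it is global for small data.

## 3. Proof of Proposition 1

Let $\bar v$ be the maximal solution, which is smooth for $t>0$. In this proof, "controlled" means bounded in terms of $A=\|\bar v(0)\|_{\dot H^{1/2}}$ and $\lambda$.

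*Short times.* We have $\|e^{t\Delta}\bar v(0)\|_{L^4(0,T;\dot H^1)}\le Cc_0+T^{1/4}\lambda^{1/2}A$. So, if $c_0$ is small, there is $T_0=T_0(A,\lambda)>0$ with $\|\bar v\|_{L^4(0,T_0;\dot H^1)}\le1$. Pick $t_0\in(0,T_0)$ with $\|\nabla\bar v(t_0)\|_2\le T_0^{-1/4}$.

*Bounded times.* The vorticity $\Omega=\partial_1\bar v_2-\partial_2\bar v_1$ solves $\partial_t\Omega+\bar v\cdot\nabla\Omega=\Delta\Omega$. Hence $\|\nabla_h\bar v\|_2=\|\Omega\|_2$ is nonincreasing. Since $\bar v_3=0$,

$$\tfrac12\tfrac d{dt}\|\nabla\bar v\|_2^2+\|\nabla^2\bar v\|_2^2\le\|\nabla_h\bar v\|_2\|\nabla\bar v\|_4^2\le\|\nabla^2\bar v\|_2^2+C\|\Omega(t_0)\|_2^4\|\nabla\bar v\|_2^2$$

for $t\ge t_0$. Thus $\bar v$ is global, and its $E^{1/2}(0,T)$ norm is controlled for each fixed $T$.

*Large times.* Let $g=e^{t\Delta}1_{|D|\notin[1/\lambda,\lambda]}\bar v(0)$ and $b=\bar v-g$. Then $\|b(0)\|_2^2\le\lambda A^2$. Since $\bar v\otimes\bar v\in L^4(0,T;L^2)$, we have $b\in E^0(0,T)$, and

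$$\tfrac12\tfrac d{dt}\|b\|_2^2+\|\nabla b\|_2^2=\int(\bar v\cdot\nabla b)\cdot g\le\|g\|_3\big(\|b\|_6+\|g\|_6\big)\|\nabla b\|_2 .$$

As $\|g\|_{L^\infty L^3}+\|g\|_{L^4L^6}\lesssim c_0$, this gives $\|b\|^2_{E^0(0,T)}\lesssim\lambda A^2+c_0^4T^{1/2}$. Therefore

$$\frac1T\int_0^T\|b\|_{\dot H^{1/2}}^4\,dt\lesssim\big(\lambda A^2T^{-1/2}+c_0^4\big)^2 .$$

So there is a controlled time $t_1$ with $\|\bar v(t_1)\|_{\dot H^{1/2}}\le2c_0$. The small-data theorem applies from $t_1$ on. ∎

## 4. Linear estimates

The scaling $U\mapsto\mu U(\mu^2t,\mu x)$ sends $(N,\Lambda)$ to $(\mu^2N,\mu\Lambda)$ and leaves Theorem 2 invariant. **From now on $\Lambda=1$**, that is, $N^2=1+\kappa$. With $U_0^\flat=1_{|D|\le1}U_0$ and $U_0^\sharp=U_0-U_0^\flat$,

$$\eta^2=\|U_0^\flat\|_{\dot H^{2/3}}^2+\|U_0^\sharp\|_{\dot H^{1/2}}^2 .$$

Let $y_0,y_1,y_2$ be the coordinates of $\hat U(\xi)$ in the orthonormal frame

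$$\Big(\frac{\xi_h^\perp}{|\xi_h|},0,0\Big),\qquad\Big(-\frac{\xi_3\xi_h}{|\xi||\xi_h|},\frac{|\xi_h|}{|\xi|},0\Big),\qquad(0,0,0,1).$$

Then $\mathbb P_0$ selects $y_0$ and $\mathbb P_1$ selects $y=(y_1,y_2)$. With $\omega=N|\xi_h|/|\xi|$, the equation $\partial_tU=LU$ reads

$$y_0'=-|\xi|^2y_0,\qquad y_1'=-|\xi|^2y_1+\omega y_2,\qquad y_2'=-\omega y_1-\kappa|\xi|^2y_2. \tag{10}$$

Put $d=(1+\kappa)|\xi|^2$ and $\gamma=\min(d,\omega^2/d)=\min\big(N^2|\xi|^2,\ |\xi_h|^2/|\xi|^4\big)$.

**Lemma 4.** We have $|y(t)|\le e^{-\min(1,\kappa)|\xi|^2t}|y(0)|$, and $|y(t)|\le Ce^{-c\gamma t}|y(0)|$ with absolute constants.

*Proof.* The first bound follows from the energy identity. For the second, write the system as $y_1'=-\alpha y_1+\omega y_2$, $y_2'=-\omega y_1-\beta y_2$, with $\alpha+\beta=d$. Replacing $y$ by $(y_2,-y_1)$ if necessary, we may assume $\alpha\ge\beta$. Let $\mu=\frac14\min(\omega/d,d/\omega)$. The function $\mathcal L=|y|^2-\mu\operatorname{Re}(y_1\bar y_2)$ is comparable to $|y|^2$, and

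$$\mathcal L'\le-(d-\mu\omega)|y_1|^2-\mu\omega|y_2|^2+\mu d|y_1||y_2|\le-\tfrac58d|y_1|^2-\tfrac12\mu\omega|y_2|^2\le-\tfrac18\gamma|y|^2.\qquad∎$$

Define

$$G=\{\omega\ge d\}=\{|\xi_h|\ge N|\xi|^3\}\subset\{|\xi|\le1\}.$$

We treat two cases together:

* **Case I:** $\kappa\ge\kappa_0>0$ and $P=\mathrm{Id}$. Constants may depend on $\kappa_0$.
* **Case II:** $0\le\kappa\le1$ and $P=1_G(D)$. Constants do not depend on $\kappa$.

In both cases Lemma 4 bounds the symbol of $e^{tL}P\mathbb P$ by $Ce^{-ct|\xi|^2}$. So (7)–(9) apply to

$$\mathcal S(f,F)=e^{tL}P\mathbb Pf+\int_0^te^{(t-\tau)L}P\mathbb PF(\tau)\,d\tau .$$

We use the dispersive estimate of Lee and Takada [LT]:

$$\|e^{\pm it|D_h|/|D|}\Delta_0f\|_\infty\lesssim(1+|t|)^{-1/2}\|f\|_1 .$$

Interpolation, the $TT^*$ argument and scaling give the corresponding Strichartz estimates. For $N\ge1$, $2<q<\infty$ and $\frac1m=\frac12-\frac1q$,

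$$\|e^{\pm itN|D_h|/|D|}\Delta_jf\|_{L^{2m}L^q}\lesssim2^{3j/m}\|\Delta_jf\|_2. \tag{11}$$

**Lemma 5.** In both cases,
$$\|\mathbb P_1\mathcal S(f,F)\|_{\mathcal X}+\|\mathbb P_1\mathcal S(f,F)\|_{L^3L^6}\lesssim\|f\|_{\dot H^{2/3}}+\|F\|_{L^2\dot H^{-1/3}}.$$

*Proof.* Let $q\in\{3,6\}$, so that $m\in\{6,3\}$, and let $2\le p\le4$. We first show that, for some small $c>0$,

$$\|e^{c4^jt}\Delta_je^{tL}P\mathbb P_1f\|_{L^pL^q}\lesssim2^{j(4/m-2/p)}\|\Delta_jf\|_2. \tag{12}$$

*Frequencies in $G$.* Write $L=N\mathcal A+\mathbb D$, where $\mathbb D=\operatorname{diag}(\Delta,\Delta,\Delta,\kappa\Delta)$. By (10), on the range of $\mathbb P_1$ the group $e^{tN\mathcal A}$ is the orthogonal sum of the two groups in (11). The function $g=e^{2c4^jt}\Delta_je^{tL}1_G(D)\mathbb P_1f$ solves

$$\partial_tg-N\mathcal Ag=(\mathbb D+2c4^j)g .$$

On $G$ we have $\gamma=N^2|\xi|^2$. By Lemma 4, the $L^2$ norm of the right side is at most $CN^24^je^{-c'N^24^jt}\|\Delta_jf\|_2$. Its $L^1L^2$ norm is therefore $\lesssim\|\Delta_jf\|_2$. Duhamel's formula and (11) give $\|g\|_{L^{2m}L^q}\lesssim2^{3j/m}\|\Delta_jf\|_2$. Multiplying by $e^{-c4^jt}$ and using Hölder's inequality in time gives (12) for this part.

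*Frequencies outside $G$ (Case I only).* The geometric mean of the two bounds in Lemma 4 bounds the symbol by $C\exp\big(-c't(|\xi|^2+|\xi_h|^2/|\xi|^4)\big)$. Moreover,

$$\int_{|\xi|\sim2^j}e^{-c'mt|\xi_h|^2/|\xi|^4}d\xi\lesssim\min(2^{3j},2^{5j}/t)\le2^{7j/2}t^{-1/4}.$$

By the Hausdorff–Young and Hölder inequalities, the $L^2\to L^q$ norm of this part is $\lesssim e^{-c''4^jt}(2^{7j/2}t^{-1/4})^{1/m}$. Integration in time completes the proof of (12).

For the Duhamel term, let $h(t,\tau)=e^{c4^jt}\|\Delta_je^{tL}P\mathbb P_1F(\tau)\|_q$. By Cauchy–Schwarz,

$$\int_0^te^{-c4^j(t-\tau)}h(t-\tau,\tau)\,d\tau\lesssim2^{-j}\Big(\int_0^th(t-\tau,\tau)^2d\tau\Big)^{1/2}.$$

Since $p\ge2$, Minkowski's inequality and (12) give

$$\|\Delta_j\mathbb P_1\mathcal S(f,F)\|_{L^pL^q}\lesssim2^{j(4/m-2/p)}\big(\|\Delta_jf\|_2+2^{-j}\|\Delta_jF\|_{L^2L^2}\big).$$

For $(p,q)=(4,3),(2,3),(3,6)$ the exponents are $\frac16,-\frac13,\frac23$. Square summation, using $\dot B^0_{q,2}\subset L^q$, gives the bounds in $X$, $L^2\dot W^{1,3}$ and $L^3L^6$.

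For $L^2L^\infty$ and $j\le0$, take $(p,q)=(2,6)$ and use Bernstein's inequality. The exponent becomes $\frac56>\frac23$, so the sum converges. For $j>0$, use (7) with $s=\frac23$ and the fact that $\frac53>\frac32$. ∎

In Case II we have $1\le N\le\sqrt2$. So the set $G^c\cap\{|\xi|\le2^{j+1}\}$ has measure $\lesssim\min(2^{7j},2^{3j})$, and

$$\|\Delta_j(1-P)g\|_q\lesssim\min(2^{7j},2^{3j})^{\frac12-\frac1q}\|\Delta_jg\|_2,\qquad2\le q\le\infty. \tag{13}$$

For $q=3$ the factor is at most $2^{2j/3}$. Together with the case $q=\infty$, this gives

$$\|(1-P)g\|_{\mathcal X}\lesssim\|g\|_{E^{2/3}}. \tag{14}$$

Let $\Gamma=\{|\xi|\le1\}\setminus G$ be the cusp. Summing (13) over $j\le1$ gives

$$\|1_\Gamma(D)g\|_q\lesssim\|g\|_{\dot H^s}\qquad\text{if }\ 7\big(\tfrac12-\tfrac1q\big)>s. \tag{15}$$

## 5. The system on the damped frequencies

From now on implicit constants may depend on $M$, and $\eta_M$ is taken sufficiently small. Let $\bar F=-\bar v\cdot\nabla\bar v$ and $U_*=\bar v+Y$. Then

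$$\partial_tU_*=LU_*+\mathbb P\bar F,\qquad U_*(0)=U_0,\qquad PU_*=\mathcal S(U_0,\bar F).$$

Consider the linear equation $\partial_tg=\Delta g-\mathbb P_0(\bar v\cdot\nabla g)$. By (4) and (7), it is uniquely solvable in $E^{1/2}$ and propagates $\dot H^{2/3}$ regularity, with bounds depending only on $M$. (Iterate on finitely many intervals on which $\|\bar v\|_{L^4\dot H^1}$ is small.) Let $\bar v^\flat$ and $\bar v^\sharp$ be its solutions with data $\mathbb P_0U_0^\flat$ and $\mathbb P_0U_0^\sharp$. Put $\bar F^\flat=-\bar v\cdot\nabla\bar v^\flat$ and $\bar F^\sharp=-\bar v\cdot\nabla\bar v^\sharp$. Then $\bar v=\bar v^\flat+\bar v^\sharp$, and

$$\|\bar v^\flat\|_{E^{2/3}}+\|\bar v^\sharp\|_{E^{1/2}}+\|\bar F^\flat\|_{L^2\dot H^{-1/3}}+\|\bar F^\sharp\|_{L^2\dot H^{-1/2}\cap L^{4/3}L^2}\lesssim\eta. \tag{16}$$

**Proposition 6.** In both cases the problem

$$\partial_tV=LV-P\mathbb P(v\cdot\nabla V),\qquad V(0)=PU_0,\qquad V=(v,\theta),$$

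has a global solution $V=PV\in E^{1/2}$, and

$$\|V-\bar v\|_{\mathcal X}+\|V-PU_*\|_{E^{1/2}}\lesssim\eta,\qquad\|V\|_{\mathcal X}\lesssim1. \tag{17}$$

*Proof.* We have

$$PU_*-\bar v=\mathbb P_1\mathcal S(U_0^\flat,\bar F^\flat)-(1-P)\bar v^\flat+\mathbb P_1\mathcal S(U_0^\sharp,\bar F^\sharp)-(1-P)\bar v^\sharp .$$

Apply Lemma 5 to the first term, (14) to the second, and (7) and (9) to the last two. By (16),

$$\|PU_*-\bar v\|_{\mathcal X}\lesssim\eta. \tag{18}$$

The local solution satisfies $V-PU_*=-\mathcal S(0,v\cdot\nabla V-\bar v\cdot\nabla\bar v)$. With $\phi=[V-\bar v]$, (4) and (7) give

$$\|V-PU_*\|_{E^{1/2}(0,t)}\lesssim\|([\bar v]+\phi)\phi\|_{L^2(0,t)} .$$

As long as $\|\phi\|_{L^4(0,t)}\le1$, (18) and (5) imply $\|\phi\|_{L^4(0,t)}\lesssim\eta$. By continuity this bound holds on the whole lifespan. Hence $V$ is global and $\|V-PU_*\|_{E^{1/2}}\lesssim\eta$. In particular $\|\nabla(V-\bar v)\|_{L^2L^3}\lesssim\eta$.

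By Hölder's inequality, $v\cdot\nabla V-\bar v\cdot\nabla\bar v=(v-\bar v)\cdot\nabla\bar v+v\cdot\nabla(V-\bar v)$ is $O(\eta)$ in $L^{4/3}L^2$. So (9) and (18) give the $L^2L^\infty$ bound. Finally, (9) also gives $\|\bar v\|_{\mathcal X}\lesssim1$. ∎

In Case I, $U=V$ solves (1), and (17) gives (d). Taking $\kappa_0=1$ gives existence, (a) and (b) for all $\kappa\ge1$, with $\rho_2=0$.

## 6. Small or zero diffusivity

Throughout this section we are in Case II.

### 6.1 The truncation error

Let $R=(R_u,R_\rho)=(1-P)(v\cdot\nabla V)$.

**Lemma 7.** $\ \|V\|_{E^{2/3}}+\|\theta\|_{L^3L^6}+\|R\|_{L^1L^2}\lesssim\eta$.

*Proof.* The spectrum of $V$ lies in the unit ball, so $V\in E^{2/3}$. Also $\|PU_0\|_{\dot H^{2/3}}\le\eta$. By (4), (7), (5) and (17),

$$\|V\|_{E^{2/3}}+\|v\otimes V\|_{L^2\dot H^{2/3}}\lesssim\eta .$$

Since $\theta$ is a component of $\mathbb P_1V$, Lemma 5 gives its bound.

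Next, $\|v\otimes V\|_{L^1\dot H^{5/3}}\lesssim\|V\|_{L^2L^\infty}\|V\|_{L^2\dot H^{5/3}}\lesssim\eta$. Thus (8) gives $\|V_{>j}\|_{L^1L^2}\lesssim2^{-8j/3}\eta$. We have

$$\Delta_j(v\otimes V)=\Delta_j(v_{>j}\otimes V+v_{<j}\otimes V_{>j}),\qquad\|V\|_{L^\infty L^{18/5}}\lesssim\eta .$$

Hence $\|\Delta_j(v\otimes V)\|_{L^1L^{9/7}}\lesssim2^{-8j/3}\eta^2$. The dual form of (13), with $q=9/2$, yields

$$\|\Delta_jR\|_{L^1L^2}\lesssim2^j\,2^{35j/18}\,2^{-8j/3}\eta^2=2^{5j/18}\eta^2 .$$

Only $j\le2$ occur, so the sum converges. ∎

### 6.2 The data in the cusp

Let $Z=(z,\zeta)=e^{tL}Z_0$ with $Z_0=1_\Gamma(D)U_0$, and put $a=\partial_3\zeta$.

**Lemma 8.** Each of the following quantities is $\lesssim\eta$:

(i) $\|Z\|_{L^\infty(\dot H^{2/3}\cap L^3)}$, $\ \|z\|_{\mathcal X}$, $\ \|z\|_{L^2(L^{9/2}\cap L^6)}$;

(ii) $\|z_3\|_{L^2L^2}$, $\ \|\partial_ta\|_{L^2L^2}$, $\ \|\partial_ta\|_{L^1L^\infty}$;

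(iii) $\|\nabla_h\zeta\|_{L^2(L^2\cap L^3)}$, $\ \|(\zeta,a)\|_{L^2L^\infty}$, $\ \sup_j2^{-j/6}\|\Delta_j\zeta\|_{L^6L^3}$.

*Proof.* We have $\|Z_0\|_{\dot H^s}\le\eta$ for $s\ge2/3$. For each $\xi$,

$$|\hat Z(t)|^2+2|\xi|^2\int_0^t\big(|\hat z|^2+\kappa|\hat\zeta|^2\big)=|\hat Z_0|^2. \tag{19}$$

So $\|Z\|_{L^\infty\dot H^{2/3}}+\|z\|_{E^{2/3}}\lesssim\eta$. Part (i) follows from (14) and (15), because $\frac76>\frac23$ and $\frac{35}{18}>\frac53$.

On $\Gamma$ we have $\omega<d\le2|\xi|^2$ and $\gamma=\omega^2/d=|\xi_h|^2/|\xi|^4$. In the coordinates (10), $N\hat z_3=\omega y_1$ and $\partial_t\hat\zeta=-\omega y_1-\kappa|\xi|^2y_2$. By (19), both have $L^2_t$ norm $\lesssim|\xi||\hat Z_0|$. This gives the first two bounds in (ii).

Lemma 4 gives $\kappa|\xi|^2\|y_2\|_{L^1_t}\le|\hat Z_0|$ and $\|y_2\|_{L^1_t}\lesssim\gamma^{-1}|\hat Z_0|$. The equation for $y_1$ then gives

$$\omega\|y_1\|_{L^1_t}\le\frac\omega{|\xi|^2}\big(|\hat Z_0|+\omega\|y_2\|_{L^1_t}\big)\lesssim\frac{\omega+d}{|\xi|^2}|\hat Z_0|\lesssim|\hat Z_0| .$$

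Hence $\|\partial_ta\|_{L^1L^\infty}\lesssim\int_\Gamma|\xi||\hat Z_0|\,d\xi\lesssim\eta$.

For (iii), use $|\hat\zeta|\lesssim e^{-ct|\xi_h|^2/|\xi|^4}|\hat Z_0|$. It gives $\|\nabla_h\zeta\|_{L^2L^2}\lesssim\|Z_0\|_{\dot H^2}$, and Bernstein's inequality gives the $L^2L^3$ bound. Now apply (6) with $n=2$ for each fixed $\xi_3$, and integrate over $|\xi_3|\lesssim2^j$. This yields

$$\|\Delta_j\zeta\|_{L^2L^\infty}\lesssim2^{5j/2}\|\Delta_jZ_0\|_2\lesssim2^{11j/6}\eta .$$

Summing over $j\le1$ bounds $\zeta$ and $a$ in $L^2L^\infty$. Interpolating with $\|\Delta_j\zeta\|_{L^\infty L^2}\lesssim2^{-2j/3}\eta$, with weights $\frac13$ and $\frac23$, gives the last bound. ∎

Both $V$ and $Z$ have spectrum in the unit ball, so we also have

$$\|(V,Z)\|_{L^\infty L^\infty}+\|\nabla(V,Z)\|_{L^\infty(L^2\cap L^\infty)}+\|\Delta V\|_{L^2L^2}\lesssim\eta. \tag{20}$$

### 6.3 The energy of the remainder

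We look for $U=V+Z+W$, with $W=(w,r)$ and $u=v+z+w$. Then (1) is equivalent to $W(0)=U_0^\sharp$ and

$$\partial_tW=LW-\mathbb P\Big[u\cdot\nabla W+w\cdot\nabla V+\big(f_1+v\cdot\nabla z,\ \ f_2+(v_3+w_3)a\big)\Big], \tag{21}$$

where

$$f_1=z\cdot\nabla v+(z+w)\cdot\nabla z+R_u,\qquad f_2=z\cdot\nabla\theta+u_h\cdot\nabla_h\zeta+z_3a+R_\rho .$$

Note that $\|U_0^\sharp\|_{H^{1/2}}\lesssim\eta$.

Let $J_n=1_{|D|\le n}$ with $n\ge2$. In (21), replace $\mathbb P$ by $J_n\mathbb P$ and the datum by $J_nU_0^\sharp$. This gives an ordinary differential equation in the divergence-free part of $J_nL^2$. Until §6.5, $W$ denotes its solution, and all bounds are uniform in $n$. Set

$$\mathcal E(t)^2=\sup_{[0,t]}\|W\|_2^2+\int_0^t\big(\|\nabla w\|_2^2+\kappa\|\nabla r\|_2^2\big).$$

Suppose that $\mathcal E=\mathcal E(t)\le1$, and take all time norms on $(0,t)$. By Hölder's inequality,

$$
\begin{aligned}
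\|(f_1,f_2)\|_{L^1L^2}\lesssim{}&\|z\|_{L^2L^6}\|\nabla V\|_{L^2L^3}+\|z+w\|_{L^2L^6}\|\nabla z\|_{L^2L^3}+\|v+z\|_{L^2L^\infty}\|\nabla_h\zeta\|_{L^2L^2}\\
&+\|w\|_{L^2L^6}\|\nabla_h\zeta\|_{L^2L^3}+\|z_3\|_{L^2L^2}\|a\|_{L^2L^\infty}+\|R\|_{L^1L^2}.
\end{aligned}
$$

Also $\|v\otimes z\|_{L^2L^2}\le\|v\|_{L^\infty L^{18/5}}\|z\|_{L^2L^{9/2}}$. By (17) and Lemmas 7 and 8,

$$\|(f_1,f_2)\|_{L^1L^2}+\|v\otimes z\|_{L^2L^2}\lesssim\eta. \tag{22}$$

The remaining term $(v_3+w_3)a$ is handled by the next lemma. The idea is that vertical velocities are, up to controllable errors, time derivatives of densities.

**Lemma 9.** If $\mathcal E(t)\le1$, then
$$\Big|\int_0^t\!\!\int a\,(v_3+w_3)\,r\Big|\lesssim\eta(\eta+\mathcal E).$$

*Proof.* *Step 1: reduction to low frequencies.* Put $\tilde r=J_2r$ and $\tilde w=J_2w$. The spectrum of $av_3$ lies in $|\xi|\le2$, so $\int av_3r=\int av_3\tilde r$. Next,

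$$\int aw_3r-\int a\tilde w_3\tilde r=\int a(w_3-\tilde w_3)r+\int a\tilde w_3(r-\tilde r).$$

Only frequencies $|\xi|\ge1$ of $w$ contribute to the right side. It is therefore at most $2\|a\|_\infty\|\nabla w\|_2\|r\|_2$, and its time integral is $\lesssim\eta\mathcal E^2$.

*Step 2: the normal form.* We have $\partial_t\tilde r+N\tilde w_3=h_1$ and $\partial_t\theta+Nv_3=h_2$, where

$$h_1=J_2\big[\kappa\Delta r-\operatorname{div}(ur)-w\cdot\nabla\theta-f_2-(v_3+w_3)a\big],\qquad h_2=\kappa\Delta\theta-P(v\cdot\nabla\theta).$$

With $Q=\theta\tilde r+\frac12\tilde r^2$, direct differentiation gives

$$N\!\int a(v_3+\tilde w_3)\tilde r=-\frac d{dt}\!\int aQ+\int Q\,\partial_ta+\int a\tilde rh_2+\int a(\theta+\tilde r)h_1-N\!\int a\theta\tilde w_3. \tag{23}$$

We bound the time integrals of the five terms on the right.

*First term.* At each time, (20) gives $|\int aQ|\le\|a\|_2\|\theta\|_\infty\mathcal E+\|a\|_\infty\mathcal E^2\lesssim\eta\mathcal E$.

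*Second term.* It contributes at most
$$\|\partial_ta\|_{L^2L^2}\|\theta\|_{L^2L^\infty}\mathcal E+\|\partial_ta\|_{L^1L^\infty}\mathcal E^2\lesssim\eta\mathcal E .$$

*Third term.* We have $\|h_2\|_{L^2L^2}\le\|\Delta\theta\|_{L^2L^2}+\|v\|_{L^2L^\infty}\|\nabla\theta\|_{L^\infty L^2}\lesssim\eta$. The contribution is at most $\|a\|_{L^2L^\infty}\,\mathcal E\,\|h_2\|_{L^2L^2}\lesssim\eta\mathcal E$.

*Fourth term.* By the Hausdorff–Young inequality,
$$\|J_2\operatorname{div}(ur)\|_2\lesssim\|(v+z)r\|_2+\|wr\|_{3/2}\le\big(\|v+z\|_\infty+\|w\|_6\big)\|r\|_2 .$$
We also have $\|\kappa J_2\Delta r\|_2\lesssim\sqrt\kappa\|\nabla r\|_2$ and $\|(v_3+w_3)a\|_2\le\|v\|_\infty\|a\|_2+\|w\|_2\|a\|_\infty$. So these three parts of $h_1$ are $O(\eta+\mathcal E)$ in $L^2L^2$. The parts $w\cdot\nabla\theta$ and $f_2$ are $O(\eta+\mathcal E)$ in $L^1L^2$.

On the other hand, $\|a(\theta+\tilde r)\|_2\le\|a\|_2\|\theta\|_\infty+\|a\|_\infty\mathcal E$ is $O(\eta)$ in $L^2_t\cap L^\infty_t$. The contribution is therefore $\lesssim\eta(\eta+\mathcal E)$.

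*Fifth term.* Write $a\theta=\sum_{j\le1}(\Delta_ja)(\theta_{<j}+\theta_{>j})$. The product $(\Delta_ja)\theta_{<j}$ has spectrum in $|\xi|\ge2^{j-2}$. By Lemmas 7 and 8,

$$\int_0^t\Big|\int(\Delta_ja)\theta_{<j}\tilde w_3\Big|\lesssim2^{-j}\|\Delta_ja\|_{L^6L^3}\|\theta\|_{L^3L^6}\|\nabla w\|_{L^2L^2}\lesssim2^{j/6}\eta^2\mathcal E .$$

For the other product, note that the horizontal frequencies of $\Delta_ja$ are $O(2^{3j})$. The two-dimensional Bernstein inequality gives
$$\|\Delta_ja\|_{L^2_{x_3}L^4_{x_h}}\lesssim2^{3j/2}\|\Delta_ja\|_2\lesssim2^{11j/6}\eta .$$
The trace theorem and $\dot H^{1/2}(\mathbb R^2)\subset L^4(\mathbb R^2)$ give $\|\tilde w\|_{L^\infty_{x_3}L^4_{x_h}}\lesssim\|\nabla w\|_2$. Lemma 7 gives $\|\theta_{>j}\|_{L^2L^2}\lesssim2^{-5j/3}\eta$. Hence

$$\int_0^t\Big|\int(\Delta_ja)\theta_{>j}\tilde w_3\Big|\lesssim2^{j/6}\eta^2\mathcal E .$$

Both bounds are summable over $j\le1$. ∎

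Now take the $L^2$ inner product of the equation with $W$. The transport term vanishes, and $\langle LW,W\rangle=-\|\nabla w\|_2^2-\kappa\|\nabla r\|_2^2$. We also have

$$\Big|\int(w\cdot\nabla V)\cdot W\Big|\le\|w\|_6\|\nabla V\|_3\|W\|_2\le\tfrac12\|\nabla w\|_2^2+C\|\nabla V\|_3^2\|W\|_2^2 ,$$

and $|\int(v\cdot\nabla z)\cdot w|\le\|v\otimes z\|_2\|\nabla w\|_2$. By (22) and Lemma 9, as long as $\mathcal E\le1$,

$$\mathcal E(t)^2\lesssim\eta^2+\eta\,\mathcal E(t)+\int_0^t\|\nabla V\|_3^2\,\mathcal E^2 .$$

Young's inequality, Gronwall's lemma and (17) give $\mathcal E(t)\lesssim\eta$. By continuity, the approximate solution is global and

$$\|W\|_{L^\infty L^2}+\|\nabla w\|_{L^2L^2}\lesssim\eta. \tag{24}$$

### 6.4 Regularity of the velocity

Write the equation for $w$ as $\partial_tw-\Delta w=-J_n\mathbb P(w\cdot\nabla w+\Theta)$, with

$$\Theta=(v+z)\cdot\nabla w+(w+z)\cdot\nabla(v+z)+v\cdot\nabla z+R_u-Nre_3 .$$

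By (20) and (24), $\|\Theta\|_2\lesssim\eta(1+\|\nabla w\|_2)$ at every time. The $\dot H^{1/2}$ energy estimate is

$$\tfrac12\tfrac d{dt}\|w\|_{\dot H^{1/2}}^2+\|w\|_{\dot H^{3/2}}^2\le C_0\|w\|_{\dot H^{1/2}}\|w\|_{\dot H^{3/2}}^2+\|\Theta\|_2\|\nabla w\|_2 .$$

By interpolation and $\|w\|_2\lesssim\eta$, the last term is at most $\frac14\|w\|^2_{\dot H^{3/2}}+C\eta^2$. So, while $C_0\|w\|_{\dot H^{1/2}}\le\frac14$,

$$\tfrac d{dt}\|w\|_{\dot H^{1/2}}^2+\|w\|_{\dot H^{3/2}}^2\lesssim\eta^2 .$$

Since $\|w\|^2_{\dot H^{1/2}}\le\|w\|_2^2+\|w\|^2_{\dot H^{3/2}}$, a continuity argument gives

$$\sup_{t\ge0}\Big(\|w(t)\|_{\dot H^{1/2}}^2+\int_t^{t+1}\|w\|_{\dot H^{3/2}}^2\Big)\lesssim\eta^2. \tag{25}$$

Next test the equation with $-\Delta w$. By (25), the term $|\int(w\cdot\nabla w)\cdot\Delta w|\lesssim\|w\|_3\|\Delta w\|_2^2$ is absorbed. Hence $\frac d{dt}\|\nabla w\|_2^2\lesssim\eta^2(1+\|\nabla w\|_2^2)$. Integrate from $\tau$ to $t$ and average over $\tau\in(t-1,t)$. With (24), this gives $\|\nabla w(t)\|_2\lesssim\eta$ for $t\ge1$. Using (25) on $(0,1)$ and (24) on $(1,\infty)$, we conclude that

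$$\|w\|_{L^4\dot H^1}\lesssim\eta. \tag{26}$$

### 6.5 Passage to the limit

By (24), (25) and the equation, $\partial_tW$ is bounded in $L^2(0,T;H^{-3})$ for each $T$. By the Aubin–Lions lemma, along a subsequence $n\to\infty$, $w$ converges strongly in $L^2_{\rm loc}$ and $r$ converges weak-$*$ in $L^\infty L^2$. Every term quadratic in $W$ has the form $\operatorname{div}(w\otimes W)$. So the limit solves (21), and it satisfies (24)–(26).

The equation gives $\partial_tw\in L^2(0,T;H^{-1/2})$, hence $w\in C([0,T];H^{1/2})$. Also $v,z\in E^{1/2}$, by Proposition 6 and (19). Thus $U=V+Z+W$ solves (1), with $u\in E^{1/2}(0,T)$ for all $T$ and $\rho\in L^\infty L^3+L^\infty L^2$.

It remains to check that $\rho\in L^\infty(0,T;L^3)$. Let $\rho_\sigma$ be a spatial mollification of $\rho$. Since $u\in L^2(0,T;W^{1,3})$, the DiPerna–Lions commutator lemma [DL] gives

$$u\cdot\nabla\rho_\sigma-(u\cdot\nabla\rho)_\sigma\to0\quad\text{in }L^1(0,T;L^{3/2}+L^{6/5}).$$

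Let $\beta_k$ be the even convex function with $\beta_k(0)=0$ and $\beta_k'(s)=3\min(s,k)^2$ for $s\ge0$. Then $|\beta_k'|\le3\beta_k^{2/3}$. For fixed $k$, $\beta_k'(\rho_\sigma)$ is bounded in $L^\infty(L^3\cap L^6)$. Therefore

$$\frac d{dt}\int\beta_k(\rho_\sigma)\le3N\|u_3\|_3\Big(\int\beta_k(\rho_\sigma)\Big)^{2/3}+e_\sigma,\qquad e_\sigma\to0\text{ in }L^1(0,T).$$

Letting $\sigma\to0$ and then $k\to\infty$ gives $\|\rho(t)\|_3\le\|\rho_0\|_3+N\int_0^t\|u_3\|_3$. So $U$ is a global strong solution.

### 6.6 Proof of (a) and (b)

We have $u-\bar v=(v-\bar v)+z+w$. This is $O(\eta)$ in $L^4L^6$ by (17), Lemma 8 and (26).

For (b), take $\rho_1=\theta+\zeta$ and $\rho_2=r$. Use (17), (24) and $\|\zeta\|_{L^4L^6}^2\le\|\zeta\|_{L^2L^\infty}\|\zeta\|_{L^\infty L^3}$.

For the second bound in (a), write $U-U_*=(V-PU_*)+W-Y'$, where $Y'=(1-P)U_*-Z$ solves

$$\partial_tY'=LY'+(1-P)\mathbb P\bar F,\qquad Y'(0)=U_0^\sharp .$$

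The forcing has no density component. So the $\dot H^{1/2}$ energy estimate gives, uniformly in $\kappa$,

$$\|Y'\|_{L^\infty\dot H^{1/2}}\lesssim\eta+\|(1-P)\bar F\|_{L^2\dot H^{-1/2}} .$$

By (16), the contributions of $\bar F^\sharp$ and $1_{|D|>1}\bar F^\flat$ are $O(\eta)$. The dual form of (15), with $q=18/7$ and $s=1/2$, gives

$$\|1_\Gamma(D)\bar F^\flat\|_{L^2\dot H^{-1/2}}\lesssim\|\bar F^\flat\|_{L^2L^{18/11}}\le\|\bar v\|_{L^\infty L^3}\|\nabla\bar v^\flat\|_{L^2L^{18/5}}\lesssim\eta .$$

Together with (17) and (25), this proves (a).

## 7. Uniqueness

**Proposition 10.** For any $\kappa\ge0$ and $N>0$, two strong solutions on $[0,T]$ with the same datum coincide.

*Proof.* Constants here may depend on $T$, $N$, $\kappa$ and the solutions, and time norms are taken on $(0,T)$.

*Step 1: every strong solution satisfies*

$$\frac1p\int_0^T\|\nabla u\|_p\,dt\to0\qquad(p\to\infty). \tag{27}$$

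We have $\partial_tu-\Delta u=\Phi$, where $\Phi=\mathbb P(N\rho e_3-u\cdot\nabla u)\in L^\infty L^3+L^{4/3}L^2$. By (9) and $\|e^{t\Delta}\|_{L^3\to L^\infty}\lesssim t^{-1/2}$, we get $u\in L^2L^\infty$. Since $\nabla u\in L^2L^3$, it follows that $\Phi\in L^1L^3$.

Put $I_p(f)=\frac1p\int_0^T\|\nabla e^{t\Delta}f\|_p\,dt$. From $\|\nabla e^{t\Delta}f\|_p\le Ct^{-1+3/(2p)}\|f\|_3$ we get $I_p(f)\le C\|f\|_3$, uniformly in $p\ge3$. Clearly $I_p(f)\to0$ for Schwartz $f$, hence for every $f\in L^3$. The left side of (27) is at most $I_p(u_0)+\int_0^TI_p(\Phi(\tau))\,d\tau$. Dominated convergence proves (27).

*Step 2: the difference.* Let $(\delta u,\delta\rho)=U^1-U^2$. Since $u^i\otimes U^i\in L^4L^2$ and $e^{tL}$ is a contraction on $\dot H^{-1}$, Duhamel's formula gives $U^1-U^2\in C([0,T];\dot H^{-1})$. The formula is justified on each dyadic block, where $L$ is bounded on $L^3$.

It follows that $\delta u\in L^\infty L^2\cap L^2H^1$, and that

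$$\psi=(1-\Delta)^{-1}\delta\rho\in C([0,T];H^1)\cap L^\infty W^{2,3}.$$

If $\kappa>0$, then also $\delta\rho\in L^2H^1$, by (7). In all cases $\partial_t\delta u$ and $\partial_t\delta\rho$ belong to $L^2H^{-1}$. We may therefore differentiate $y=\|\delta u\|_2^2+\|\psi\|_{H^1}^2$:

$$\tfrac12y'+\|\nabla\delta u\|_2^2\le\|\delta u\|_6\big(\|\nabla u^2\|_3\|\delta u\|_2+\|\rho^2\|_3\|\nabla\psi\|_2\big)+2N\|\psi\|_{H^1}\|\delta u\|_{H^1}+\int(\psi-\Delta\psi)\,u^1\cdot\nabla\psi .$$

The last integral equals $\sum_k\int\partial_k\psi\,\partial_ku^1\cdot\nabla\psi$. For $p>3$ it is at most

$$\|\nabla u^1\|_p\|\nabla\psi\|_2^{2-6/p}\|\nabla\psi\|_3^{6/p}.$$

Hence $y'\le b(t)y+C\|\nabla u^1\|_p\,y^{1-3/p}$, where $b\in L^1$ and $C$ do not depend on $p$. Since $y(0)=0$, integration gives

$$\sup_{[0,T]}y^{3/p}\le\frac{C'}p\int_0^T\|\nabla u^1\|_p\,dt .$$

By (27), $y\le2^{-p/3}$ for all large $p$. So $y=0$. ∎

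## 8. End of the proofs

**Theorem 2.** Existence, (a), (b) and (d) were proved in Sections 5 and 6, and uniqueness in Section 7. For (c), let $\kappa>0$. By Proposition 10, the local Fujita–Kato solution coincides with $U$. We have shown that $\|u\|_X<\infty$, and (4) gives $\|u\otimes U\|_{\dot H^{1/2}}\lesssim[u]\,\|U\|_{\dot H^1}$. By (7) and (5), with constants depending on $\kappa$, the norm $\|U\|_{E^{1/2}(0,t)}$ is bounded independently of $t$. So the Fujita–Kato solution is global and $U\in E^{1/2}$. ∎

**Corollary 3.** On a compact subset of $\dot H^{1/2}$, or on a bounded subset of $H^s$ with $s>1/2$, a single $\lambda$ works in Proposition 1. This gives a single $M$. On such a set, $\eta\to0$ uniformly as $\Lambda\to\infty$. This proves (i).

In (ii), Proposition 1 again gives a single $M$, because $\bar v$ depends only on $\mathbb P_0U_{0,\varepsilon}$. For $\delta\le1/6$ we have $\min(1,|\xi|/\Lambda)^{1/6}\le(|\xi|/\Lambda)^\delta$. Since $\nu'$ is bounded, $\Lambda^{-1}\le C\varepsilon^{1/2}$. Therefore

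$$\eta\le C\varepsilon^{\delta/2}\|U_{0,\varepsilon}\|_{\dot H^{1/2+\delta}}\le C(m_0+\varepsilon^{\delta/2}),$$

which is at most $\eta_M$ when $m_0$ and $\varepsilon$ are small. ∎
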